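\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}_0}
\def\d{{\,\rm d}}

\begin{document}

\title[A short proof of log-type ultra-analyticity]{A short proof of log-type ultra-analyticity for elliptic equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dong and Wang proved a logarithmic ultra-analytic bound for $L^p$ solutions of $\Delta u=W\cdot\nabla u+Vu$ with coefficients of exponential type. We give a short, self-contained proof that treats all dimensions and all $1\le p\le\infty$ at once. It consists of a first-order differential inequality for the generating function of the norms of the derivatives of $u$. The resulting estimate is slightly stronger than the original one: its constant is explicit and independent of $p$, and the factor $\kappa>1$ in front of the exponential type is replaced by the optimal value $1$.
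\end{abstract}

\maketitle

\section{Introduction and the main results}

A smooth function $u$ on $\R^d$ that satisfies $|\partial^\alpha u|\le C\,|\alpha|!\,R^{-|\alpha|}$ for all multi-indices $\alpha\in\N^d$ extends holomorphically to the tube $\sum_j|\operatorname{Im}z_j|<R$. If such a bound holds for every $R>0$, then the extension is entire and $u$ is called ultra-analytic. Solutions of elliptic equations with analytic coefficients have long been known to be analytic; see \cite{John,MN}. Quantitative ultra-analytic bounds are more recent, and this note concerns those of Dong and Wang \cite{DW}.

Consider the equation
\begin{align}\label{eq-main}
\Delta u=W(x)\cdot\nabla u+V(x)u,\quad x\in\R^d,
\end{align}
where $W=(W_1,\dots,W_d):\R^d\to\C^d$ and $V:\R^d\to\C$ are smooth and, for some $C_0>0$,
\begin{align}\label{eq-coef}
\|\partial^\alpha W_j\|_{L^\infty(\R^d)},\ \|\partial^\alpha V\|_{L^\infty(\R^d)}\le C_0^{|\alpha|},\quad\forall\alpha\in\N^d,\ 1\le j\le d.
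\end{align}
Solutions are understood in the sense of distributions. Theorems 1.1 and 1.2 of \cite{DW} state that if $1\le p\le\infty$ and $\|u\|_{L^p(\R^d)}=1$, then for every $\kappa>1$,
\begin{align}\label{eq-DW}
\|\partial^\alpha u\|_{L^p(\R^d)}\le\Big(\kappa C_0+K\Big(\frac1{\log\kappa}+1\Big)\Big)^{|\alpha|}\frac{|\alpha|!}{\log^{|\alpha|}(|\alpha|+e)},\quad\forall\alpha\in\N^d.
\end{align}
Here $K=K(d,p)$, and the right-hand side carries an extra factor $K$ when $p=1$ and $d\ge2$.

The proof in \cite{DW} is an induction on $|\alpha|$ with \eqref{eq-DW} as the hypothesis. To close it, one estimates a Leibniz sum by splitting it into five ranges, using three preparatory asymptotic lemmas. For $d\ge2$ the argument then divides into three cases, based on maximal regularity ($1<p<\infty$), amalgam spaces ($p=1$), and Schauder estimates ($p=\infty$). Dong, Hu, and Wang \cite{DHW} later developed a Fourier-analytic method for $(-\Delta)^{s/2}u=Vu$ and other nonlocal equations without a gradient term, allowing a wider class of potentials. That method uses multiplication estimates in exponentially weighted norms and, for $p\ne2$, a frequency-uniform decomposition. It also loses an arbitrarily small factor in the leading constant.

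We prove the following form of \eqref{eq-DW} without any of these tools.

\begin{theorem}\label{thm-1}
Let $d\ge1$ and $p\in[1,\infty]$, and assume \eqref{eq-coef}. If $u$ solves \eqref{eq-main} and $\|u\|_{L^p(\R^d)}=1$, then
\begin{align}\label{eq-result}
\|\partial^\alpha u\|_{L^p(\R^d)}\le(C_0+45d)^{|\alpha|}\frac{|\alpha|!}{\log^{|\alpha|}(|\alpha|+e)},\quad\forall\alpha\in\N^d.
\end{align}
In particular, \eqref{eq-DW} holds for all $\kappa>1$ with $K=45d$.
\end{theorem}

Thus Theorem \ref{thm-1} contains both main theorems of \cite{DW}, with no extra factor at $p=1$. It also reaches the endpoint $\kappa=1$. This endpoint does not follow from \eqref{eq-DW}, where the base is at least $C_0+2\sqrt{KC_0}$ for every choice of $\kappa$. Dong and Wang showed by an example that $\kappa<1$ is impossible and that the power of the logarithm cannot be raised. A short verification of their example is included in Section \ref{sec-sharp}.

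The idea of the proof is to estimate the numbers $m_n=\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^p}$ together, through the polynomials $F(r)=\sum_{n\le N}m_nr^n/n!$. The product rule and the inequality $\|\partial_jv\|_{L^p}\le\lambda\|v\|_{L^p}+\lambda^{-1}\|\Delta v\|_{L^p}$ give
\[
F'\le\lambda F+\lambda^{-1}e^{C_0r}(dF'+F),\quad\forall\lambda>0.
\]
We choose $\lambda$ only after the summation, as a function of $r$. The choice $\lambda=2de^{C_0r}$ absorbs the gradient term and leaves $F'\le5de^{C_0r}F$. Integrating this inequality and evaluating at a single value of $r$ gives \eqref{eq-result}. The integration replaces the asymptotic analysis of the Leibniz sum. Since only one derivative is recovered from the Laplacian, no singular integral appears, and $p=1,\infty$ need no special treatment.

The ingredients have the following sources. Comparing derivative bounds with an ordinary differential equation is Cauchy's method of majorants, which Blatt \cite{Blatt} used to prove analyticity for elliptic equations. Series of the same kind as $F$, and differential inequalities for them, appear in the work of Grenier and Nguyen \cite{GN} on evolution equations. The interpolation inequality is a classical one of Landau--Kolmogorov type (see \cite{Ditzian}); its $L^1$ case is derived from the Bessel kernel in \cite[Section 3.2]{DW}, where it is applied only to $u$ itself. The closest earlier argument is that of \cite{DHW}, in which the potential is absorbed above a frequency depending on the analytic radius, and the radius is then taken logarithmic in $|\alpha|$. Our parameter $\lambda$ plays the role of that frequency.

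Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $X_k$ is the Sobolev space of functions whose derivatives of order at most $k$ lie in $L^p(\R^d)$, with norm $\sum_{|\alpha|\le k}\|\partial^\alpha v\|_p$.

\section{All dimensions and all exponents}

We prove Theorem \ref{thm-1} in the first subsection. The second one, on sharpness, is not needed for the proof.

\subsection{Proof of Theorem \ref{thm-1}}

For $\lambda>0$, let $R_\lambda=(\lambda^2-\Delta)^{-1}$ be the Fourier multiplier with symbol $(\lambda^2+|\xi|^2)^{-1}$, acting on tempered distributions. The following standard lemma is the only elliptic estimate that we use.

\begin{lemma}\label{lem-res}
Let $1\le p\le\infty$, $\lambda>0$, and $1\le j\le d$. For $f\in L^p(\R^d)$,
\begin{align}\label{eq-res}
\|R_\lambda f\|_p\le\lambda^{-2}\|f\|_p,\qquad\|\partial_jR_\lambda f\|_p\le\lambda^{-1}\|f\|_p.
\end{align}
Consequently, if $v,\Delta v\in L^p(\R^d)$, then
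\begin{align}\label{eq-landau}
\|\partial_jv\|_p\le\lambda\|v\|_p+\lambda^{-1}\|\Delta v\|_p.
\end{align}
\end{lemma}

\begin{proof}
The operator $R_\lambda$ is convolution with $\int_0^\infty e^{-\lambda^2t}h_t\d t$, where $h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$. We have $\|h_t\|_1=1$ and $\|\partial_jh_t\|_1=(\pi t)^{-1/2}$. Since
\[
\int_0^\infty e^{-\lambda^2t}\d t=\lambda^{-2},\qquad\int_0^\infty e^{-\lambda^2t}(\pi t)^{-1/2}\d t=\lambda^{-1},
\]
Young's inequality gives \eqref{eq-res}. Taking $f=\lambda^2v-\Delta v$ gives \eqref{eq-landau}.
\end{proof}

In the rest of this subsection $u$ is as in Theorem \ref{thm-1}, and
\[
m_n=\max_{|\alpha|=n}\|\partial^\alpha u\|_p,\quad n\in\N.
\]
To justify the absorption below, we check that these numbers are finite.

\begin{lemma}\label{lem-finite}
We have $u\in X_k$ for all $k\in\N$.
\end{lemma}

\begin{proof}
For $v\in X_0=L^p(\R^d)$, put
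\[
T_\lambda v=R_\lambda(W\cdot\nabla v+Vv)=\sum_{j=1}^d\partial_jR_\lambda(W_jv)+R_\lambda\big((V-\operatorname{div}W)v\big),
\]
so that \eqref{eq-main} becomes $(I+T_\lambda)u=\lambda^2R_\lambda u$. The operator $R_\lambda$ commutes with derivatives, and multiplication by $W_j$ or $V-\operatorname{div}W$ is bounded on each $X_k$. Hence \eqref{eq-res} shows that $R_\lambda X_k\subset X_{k+1}$ and that $\|T_\lambda\|_{X_k\to X_k}\to0$ as $\lambda\to\infty$, for each fixed $k$.

Suppose that $u\in X_k$, as is the case for $k=0$. Take $\lambda$ so large that $I+T_\lambda$ is invertible on both $X_k$ and $X_{k+1}$. The equation $(I+T_\lambda)v=\lambda^2R_\lambda u$ then has a solution in $X_{k+1}$, while $u$ is its only solution in $X_k$. Thus $u\in X_{k+1}$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{lem-key}
For all $r\ge0$,
\begin{align}\label{eq-key}
\sum_{n=0}^\infty m_n\frac{r^n}{n!}\le\exp\Big(5d\int_0^re^{C_0s}\d s\Big).
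\end{align}
\end{lemma}

\begin{proof}
Let $|\alpha|=n$. Applying the $n$ derivatives one at a time expands $\partial^\alpha(fg)$ into $2^n$ terms, and in $\binom nk$ of them exactly $k$ derivatives fall on $g$. So \eqref{eq-main} and \eqref{eq-coef} give
\[
\|\Delta\partial^\alpha u\|_p\le\sum_{k=0}^n\binom nkC_0^{n-k}(d\,m_{k+1}+m_k).
\]
By \eqref{eq-landau} with $v=\partial^\alpha u$, it follows that for every $\lambda>0$,
\begin{align}\label{eq-rec}
m_{n+1}\le\lambda m_n+\frac1\lambda\sum_{k=0}^n\binom nkC_0^{n-k}(d\,m_{k+1}+m_k).
\end{align}

Fix $N\ge1$ and set $F(r)=\sum_{n=0}^Nm_nr^n/n!$, which is a polynomial by Lemma \ref{lem-finite}. Multiply \eqref{eq-rec} by $r^n/n!$ and sum over $0\le n\le N-1$. With $l=n-k$, this yields
\begin{align*}
F'(r)&\le\lambda F(r)+\frac1\lambda\sum_{k=0}^{N-1}(d\,m_{k+1}+m_k)\frac{r^k}{k!}\sum_{l=0}^{N-1-k}\frac{(C_0r)^l}{l!}\\
&\le\lambda F(r)+\frac{e^{C_0r}}{\lambda}\big(d\,F'(r)+F(r)\big)
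\end{align*}
for all $r\ge0$ and $\lambda>0$. For each $r$ choose $\lambda=2de^{C_0r}$. The coefficient of $F'(r)$ on the right is then $1/2$, and therefore
\[
F'(r)\le\Big(4de^{C_0r}+\frac1d\Big)F(r)\le5de^{C_0r}F(r).
\]
Since $F(r)\ge F(0)=1$, we may divide by $F$ and integrate to get $\log F(r)\le5d\int_0^re^{C_0s}\d s$. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
The case $\alpha=0$ is the normalization of $u$. For $n=|\alpha|\ge1$, take
\[
B=C_0+15d,\qquad r=\frac{\log(n+e)}{B}.
\]
Then
\[
\int_0^re^{C_0s}\d s\le\int_0^re^{Bs}\d s=\frac{n+e-1}{B}\le\frac{3n}{B}.
\]
Keeping only the $n$th term on the left of \eqref{eq-key}, we find
\[
m_n\le\frac{n!}{r^n}\,e^{15dn/B}=\big(Be^{15d/B}\big)^n\frac{n!}{\log^n(n+e)}.
\]
Finally, $15d/B\le1$ and $e^t\le1+2t$ for $0\le t\le1$, so $Be^{15d/B}\le B+30d=C_0+45d$. This is \eqref{eq-result}.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm-1}}\label{sec-sharp}

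The example below is taken from \cite[Section 2.2]{DW}, where it is analyzed through its growth in the complex plane. It is enough to look at one term of its Fourier series.

\begin{proposition}\label{prop-sharp}
For all $d\ge1$ and $C_0>0$, there are $W,V$ satisfying \eqref{eq-coef} and a solution $u$ of \eqref{eq-main} with $\|u\|_\infty=1$ such that
\begin{align}\label{eq-sharp}
\liminf_{n\to\infty}\ \log(n+e)\Big(\frac{\|\partial_1^nu\|_\infty}{n!}\Big)^{1/n}\ge C_0.
\end{align}
\end{proposition}

\begin{proof}
Put $a=(1+C_0^2)^{-1}$, $\phi(x)=ae^{iC_0x_1}$, and $u=e^{\phi-a}$. Then $\|u\|_\infty=1$, and \eqref{eq-main} holds with $W=\nabla\phi$ and $V=\Delta\phi$. These coefficients satisfy \eqref{eq-coef} because $aC_0\le1$ and $aC_0^2\le1$. From $u=e^{-a}\sum_{l\ge0}a^le^{ilC_0x_1}/l!$ and $k!\le k^k$, we get
\[
|\partial_1^nu(0)|=e^{-a}C_0^n\sum_{l\ge1}\frac{a^ll^n}{l!}\ge e^{-a}C_0^na^kk^{n-k},\quad\forall n,k\ge1.
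\]
Choose $k=\lceil n/\log n\rceil$. As $n\to\infty$, we have $a^{k/n}\to1$, $k^{k/n}\to e$, and $(n!)^{1/n}/n\to1/e$. Hence
\[
\Big(\frac{|\partial_1^nu(0)|}{n!}\Big)^{1/n}\ge(1+o(1))\,C_0\,\frac kn=(1+o(1))\frac{C_0}{\log(n+e)},
\]
which proves \eqref{eq-sharp}.
\end{proof}

By \eqref{eq-sharp}, when $p=\infty$ the denominator in \eqref{eq-result} cannot be replaced by $\log^{\mu|\alpha|}(|\alpha|+e)$ with $\mu>1$, however large the base is taken. Moreover, the smallest base for which \eqref{eq-result} holds for all such equations and all normalized bounded solutions lies between $C_0$ and $C_0+45d$.

\end{document}
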